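\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rh}{R_{\mathrm{h}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\tX}{\tilde X}
\newcommand{\Was}{\mathsf{W}}
\allowdisplaybreaks

\begin{document}
\title{Exact Asymptotics of Encoder--Assisted Communication Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A helper sees the noise of an additive channel in advance and describes it to the encoder at rate $\Rh$. Capacity is known to grow by $\Rh$. The known bounds on the error probability leave a gap between $\Rh$ and capacity, and suggest that help acts as a noiseless bit pipe. We determine the exact second--order asymptotics of the assisted Gaussian channel and of the assisted two--user Gaussian multiple access channel (MAC), for all powers and help rates, under a per--codeword power constraint. For one user, the dispersion is that of the unassisted channel, and so is the curvature of the reliability function at capacity. On the sum--rate face of the MAC the limit law is not Gaussian, and it is strictly better than what a bit pipe gives the same codes. The converses rest on the fact that, near capacity, the noise must remain almost white given its description. We also show that on the Gaussian channel the weak sphere--packing bound is achievable at every rate to within $4.35$\,dB, so the exponent diverges as the rate decreases to $\Rh$. For every modulo--additive channel that bound is the exact reliability function, below the critical rate as well as above it.\\

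\noindent
{\bf Index Terms:} encoder--assisted, error exponent, dispersion, sphere--packing, multiple--access channel.
\end{abstract}

\section{Introduction}

Lapidoth and Marti \cite{LM20} studied additive channels with a helper who knows the noise but not the message, and who describes the noise to the encoder at $\Rh$ nats per symbol. For the Gaussian channel, the Gaussian MAC and the modulo--additive channel, they showed that help increases capacity by $\Rh$, as far as the alphabet permits. Merhav \cite{Merhav} then asked how reliable such systems can be. His schemes turn the help into a noiseless bit pipe and use an ordinary code for the remaining rate. His converse, the {\it weak sphere--packing} (WSP) bound, changes only the marginal law of the noise. The two do not meet, and they were still the bounds in use in \cite{KM}.

The obstacle on the converse side is identified in \cite{Merhav}. The classical sphere--packing argument pushes the noise against the transmitted codeword. Here, moving the noise may change its description, and with it the codeword. We keep the law of the noise given its description fixed, and act on the message instead. This works because a code near capacity forces that conditional law to be almost white Gaussian in transport distance, however fine the description is (Lemma \ref{white}).

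Our main results concern Gaussian channels near capacity. For one user, Theorem \ref{single} gives the exact dispersion and the exact leading term of the reliability function, at every signal--to--noise ratio. For two users, Theorem \ref{macthm} gives the limiting error probability at every boundary point of the capacity region with positive rates. Two further results concern all rates. Theorem \ref{allrates} attains the Gaussian WSP bound up to a bounded loss in power, and Theorem \ref{modthm} attains the modulo--additive WSP bound exactly. Thus the bit--pipe picture is exact for one Gaussian user near capacity, but it understates the value of help at low rates and on the MAC. We do not determine the Gaussian reliability function exactly at intermediate rates.

Several ingredients come from earlier work. The unassisted Gaussian dispersion is due to \cite{Hayashi,PPV}, and second--order inner bounds for the unassisted MAC to \cite{ML,SMG}. Tan recently treated the second--order asymptotics of the unassisted Gaussian MAC at the corner points \cite{TanA} and on the interior of the sum--rate face \cite{TanB}. We claim no novelty for the parts of Section \ref{mac} that concern only that channel, such as the corner region, the use of time sharing, and the normal approximation of the inner product of the codewords. Our proofs do not rely on \cite{TanA,TanB}. The wringing step descends from \cite{Dueck,Ahlswede,Kosut}, and its link to hypercontractivity appears in \cite{Kosut}. Transport inequalities were applied to outputs of good codes in \cite{PV}. The coupling in Section \ref{conv} is related to information--constrained transport \cite{BWO} and to localization by noisy observations \cite{Eldan}. Switching between a low--variance and a high--variance code is the timid/bold idea of \cite{WSA}, devised for feedback. Zero--error coding with a helper on modulo--additive channels was studied in \cite{LY}.

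Section \ref{nc} fixes notation and Section \ref{pso} states the problem. Sections \ref{awgn}, \ref{ma} and \ref{mac} treat the single--user Gaussian channel, the modulo--additive channel and the Gaussian MAC, in this order.

\section{Notation Conventions}
\label{nc}

Logarithms are natural. For vectors, $|x|$ is the Euclidean norm and $\ip{x}{y}$ the inner product. For matrices, $\|A\|$ is the operator norm and $\|A\|_F$ the Frobenius norm. We write $\calN_v$ for the Gaussian law on $\mathbb{R}^n$ with mean zero and covariance $vI$, $\varphi$ for the density of $\calN_1$, and $\Phi$ for the standard normal distribution function. Differential entropy is $h(\cdot)$, divergence is $D(\cdot\|\cdot)$, and $\Was^2(\mu,\nu)$ is the least value of $\E|A-B|^2$ over couplings of $A\sim\mu$ and $B\sim\nu$. Put
\[
c(x)=\tfrac12\log(1+x),\qquad V(x)=\frac{x(x+2)}{2(1+x)^2},\qquad
\chi(x)=\begin{cases}\frac12(x-1-\log x)&x\ge1\\0&x<1.\end{cases}
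\]

We use three known facts.
\begin{itemize}
\item[(T)] $\Was^2(\mu,\calN_v)\le2vD(\mu\|\calN_v)$ (Talagrand \cite{Talagrand}).
\item[(G)] If the covariance of $\mu$ has eigenvalues $\lambda_k$, then $\sum_k(\sqrt{\lambda_k}-\sqrt v)^2\le\Was^2(\mu,\calN_v)$. This is the triangle inequality for standard deviations along each eigenvector.
\item[(C)] If a sum of finitely many independent real random variables is Gaussian, then each summand is Gaussian or constant (Cram\'er \cite{Cramer}).
\end{itemize}

\section{Problem Setting and Objectives}
\label{pso}

The single--user Gaussian channel is $Y=X+Z$ in $\mathbb{R}^n$, with $Z\sim\calN_1$. The message $m$ is uniform on $M$ values and independent of $Z$. The helper computes a measurable function $T=T(Z)$ with $J\le e^{n\Rh}$ values, where $\Rh>0$. The encoder sends $X=x(m,T)$, and the decoder sees only $Y$. We require
\[
|x(m,t)|^2\le nP\qquad\text{for all }m,t,
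\]
as is usual in sphere--packing and dispersion results. Our achievability results therefore also hold under the averaged constraint of \cite{Merhav}. The converses use the per--codeword form.

The reliability function $E(R)$ is the upper limit of $-\frac1n\log P_{\mathrm e}$, where $P_{\mathrm e}$ is the least average error probability with $M=\lceil e^{nR}\rceil$. The capacity is $C=c(P)+\Rh$. With $r=R-\Rh\in(0,c(P))$, the bounds of \cite{Merhav} are
\begin{equation}
\label{old}
E_{\mathrm a}(r)\le E(R)\le\chi\left(\frac{P}{e^{2r}-1}\right),
\end{equation}
where $E_{\mathrm a}$ is any exponent achievable without help. The right side is the WSP bound.

Our objectives are to narrow (\ref{old}), and to find the limiting error probability when $\log M$ differs from $nC$ by a multiple of $\sqrt n$.

\section{The Single--User AWGN Channel}
\label{awgn}

\subsection{Achievability}

The following lemma combines flash helping \cite{LM20} with modulo precoding \cite{Tomlinson}. Modulo quantization of noise is also used for relaying in \cite{GDY}.

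\begin{lemma}
\label{pipe}
A $J$--valued description and one channel use of energy at most $1$ convey one of $J$ messages without error.
\end{lemma}

\noindent{\it Proof.}
The helper sends $t=\lfloor Jz\rfloor\bmod J$. To convey $k\in\{0,\dots,J-1\}$, the encoder transmits $x=((k-t)\bmod J)/J$. Then $\lfloor Jy\rfloor\bmod J=k$. $\Box$

\begin{theorem}
\label{allrates}
For every $r=R-\Rh>0$,
\[
E(R)\ge\chi\left(\frac{\vartheta(r)P}{e^{2r}-1}\right),
\]
where
\[
\vartheta(r)=\max_{k\in\{1,2,\dots\}}ke^{-2(k-1)r}(1-e^{-2r})\ge\max\{e^{-1},1-e^{-2r}\}.
\]
\end{theorem}

\noindent{\it Proof.}
Fix $k$ and $N$ with $1<N<kPe^{-2kr}$. Since $\Pr\{|Z|^2>nN\}\le e^{-n\chi(N)}$, it suffices to build a scheme that never errs when $|Z|^2\le nN$.

Reserve one symbol for Lemma \ref{pipe}, and form $k$ disjoint blocks of length $\ell=\lfloor(n-1)/k\rfloor$. In some block the noise $z$ has energy at most $nN/k$. Only that block is used. Its input is $\epsilon x$ with $x\in\mathbb{Z}^\ell$, so that, componentwise, $\lfloor y/\epsilon\rfloor=x+w$ with $w=\lfloor z/\epsilon\rfloor$. Let $\calW$ be the set of possible $w$, and let $\calX=\{x:|\epsilon x|^2\le nP-1\}$. Comparing volumes,
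\[
\frac{|\calX|}{|\calW|}\ge\left(\frac{\sqrt{nP-1}-\epsilon\sqrt\ell}{\sqrt{nN/k}+\epsilon\sqrt\ell}\right)^{\ell}.
\]
For a small fixed $\epsilon$, the right side grows at an exponential rate larger than $r$.

Choose a prime $p=O(\sqrt n)$ exceeding all coordinate differences in $\calW$. Let $H$ be a uniformly random $b\times\ell$ matrix over $\mathbb{F}_p$, where $2|\calW|\le p^b<2p|\calW|$. For each $w\in\calW$, with probability at least $1/2$, no other element of $\calW$ has the image $Hw$. Since $|\calW|=e^{O(n)}$, there is a list of $O(n)$ matrices in which every $w$ is isolated in this way by some member. With each $H$ on the list, use as the code a largest subset of $\calX$ on which $Hx$ is constant. It has at least $|\calX|/(2p|\calW|)$ words.

The helper names the block and a matrix that isolates $w$. The encoder forwards these names through Lemma \ref{pipe}. The decoder computes $Hw$, and hence $w$ and $x$. The names cost $O(\log n)$ nats, so the pipe still carries $n\Rh-O(\log n)$ nats of the message.

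Letting $N$ increase to $kPe^{-2kr}$ proves the bound on $E(R)$. To bound $\vartheta$, put $q=1-e^{-2r}$. The choice $k=1$ gives $q$. The choice $k=\lfloor1/q\rfloor$ gives $kq(1-q)^{k-1}\ge(k/(k+1))^k\ge1/e$, because this expression increases in $q$ on $[1/(k+1),1/k]$. $\Box$\\

\noindent{\bf Discussion.}\\

\noindent{\it The distance to the WSP bound.}
The theorem attains the WSP bound at power $\vartheta(r)P$. The loss is at most $10\log_{10}e<4.35$\,dB, and it vanishes exponentially as $r$ grows.\\

\noindent{\it Help exceeds a bit pipe at low rates.}
By Shannon's sphere--packing bound \cite{Shannon}, $E_{\mathrm a}(r)\le P/2$. In contrast, Theorem \ref{allrates} and (\ref{old}) show that $E(R)$ is of order $P/r$ as $r\downarrow0$.

\subsection{Converse Bound}
\label{conv}

\begin{theorem}
\label{single}
Let $P>0$ and $\Rh>0$.
\begin{enumerate}
\item[(a)] $\displaystyle\lim_{\delta\downarrow0}\frac{E(C-\delta)}{\delta^2}=\frac1{2V(P)}$.
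\item[(b)] For real $L$ and $M=\lceil e^{nC+\sqrt nL}\rceil$, the least error probability tends to $\Phi(L/\sqrt{V(P)})$.
\end{enumerate}
\end{theorem}

Near capacity, the WSP bound is therefore too large by the factor $1+2/P$. Part (b) is proved in Section \ref{mac}. Both parts use the next lemma. It is the step that depends on the decoder not sharing the encoder's description.

\begin{lemma}
\label{white}
Let $m$ and $\tau$ take finitely many values, let $X=x(m,\tau)$ satisfy $|X|^2\le an$, and let the observation $\mathcal O$ determine both $m$ and $Y=X+Z$. Suppose that
\[
I(\tau;\mathcal O)\le\Delta,\qquad \E D(P_{Z|m}\|\calN_v)\le\Delta,\qquad\E\ip{X}{Z}\ge-\Delta.
\]
Then $\E\Was^2(P_{Z|\tau},\calN_v)=O(\Delta+\sqrt{n\Delta})$, with a constant depending only on upper bounds for $a$ and $v$.
\end{lemma}

\noindent{\it Proof.}
Given $\mathcal O$, draw $\tau'$ as an independent copy of $\tau$. Put $X'=x(m,\tau')$ and $Z'=Y-X'$. Exchanging $\tau$ and $\tau'$ preserves the joint law. Since $Z-Z'=X'-X$,
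\[
\E|Z-Z'|^2=\E\ip{Z-Z'}{X'-X}=2\E\ip{Z}{X'}-2\E\ip{Z}{X}.
\]
The pair $(m,Z)$ is a function of $(\mathcal O,\tau)$, so
\[
I(Z;\tau'|m)\le I(\mathcal O,\tau;\tau')=I(\mathcal O;\tau')\le\Delta.
\]
Hence $\E D(P_{Z|m,\tau'}\|\calN_v)\le2\Delta$. By (T), there is $Z^\circ\sim\calN_v$, independent of $(m,\tau')$, with $\E|Z-Z^\circ|^2\le4v\Delta$. Thus
\[
\E\ip{Z}{X'}=\E\ip{Z-Z^\circ}{X'}\le\sqrt{4va\,n\Delta},
\]
and consequently $\E|Z'-Z^\circ|^2=O(\Delta+\sqrt{n\Delta})$. Given $\tau'$, the vectors $Z'$ and $Z^\circ$ have the two laws being compared. $\Box$\\

\noindent{\it Proof of Theorem \ref{single}(a).}
Shannon's codes achieve the exponent $(1+o(1))\delta^2/(2V(P))$ at rate $c(P)-\delta$ \cite{Shannon}. With Lemma \ref{pipe}, this gives the lower bound.

For the upper bound, fix $\epsilon\in(0,1)$ and put
\[
\theta=\frac{(1+\epsilon)\delta}{(1+P)V(P)},\qquad v=1+P\theta,\qquad\text{so that}\qquad
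\chi(v)+\frac{\theta^2P}2\le\frac{(1+\epsilon)^2\delta^2}{2V(P)}.
\]
Suppose that, for infinitely many $n$, codes of rate $C-\delta$ have $P_{\mathrm e}\le e^{-nE}$ with $E>\chi(v)+\theta^2P/2$. We derive a contradiction for small $\delta$. Constants below depend only on $P$, and $n$ is so large that $o(n)$ terms are smaller than $\delta^2n$.

Let $\tilde P$ be the law of the system with $Z\sim\calN_v$. The error probability tends to zero under $\tilde P$, because $\frac1n\log(d\calN_v/d\calN_1)(Z)$ converges to $\chi(v)<E$.

Consider any law with uniform $m$, with $Z\sim\calN_v$, and with vanishing error probability. Let $F$ include $T$ and be independent of $Z$ given $T$. Fano's inequality gives $\log M\le I(m;F)+h(Y|F)-h(Z|m,F)+o(n)$. Also, $h(Z|F)\ge h(Z)-n\Rh$. Therefore
\begin{equation}
\label{fano}
n[c(P)-\delta]\le h(Y|F)-\frac n2\log(2\pi ev)+I(m;F)+I(m;Z|F)+o(n).
\end{equation}

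\noindent{\it The noise is nearly white.}
Apply (\ref{fano}) under $\tilde P$ with $F=T$. It gives $h(Y|T)\ge\frac n2\log[2\pi e(P+v)]-O(\delta n)$. Put $ns=\E|\E[X|T]|^2+\E|\E[Z|T]|^2$. As $X$ and $Z$ are independent given $T$, we also have $h(Y|T)\le\frac n2\log[2\pi e(P+v-s)]$. Hence $s=O(\delta)$ and $\E\ip{X}{Z}=O(\delta n)$. It follows that $\E|Y|^2\le n(P+v+O(\delta))$, and so $I(T;Y)=O(\delta n)$. By Fano's inequality, $I(T;Y,m)=O(\delta n)$ too. Lemma \ref{white} now yields
\begin{equation}
\label{w1}
\E\Was^2(\tilde P_{Z|T},\calN_v)=O(\delta^{1/2}n).
\end{equation}

\noindent{\it Weak observations of the codeword.}
Let $U_j=\theta X+N_j$, with independent $N_j\sim\calN_1$. Put $F_k=(T,U_1,\dots,U_k)$ and $ne_k=\E|X-\E[X|F_k]|^2$. For $k\le\lceil\delta^{-3/4}\rceil$,
\[
I(m;F_k)\le nk\theta^2P/2=O(\delta^{5/4}n),\qquad h(Y|F_k)\le\tfrac n2\log[2\pi e(e_k+v)].
\]
By (\ref{fano}), $P-O(\delta)\le e_k\le P$ for these $k$. Thus some $k<\lceil\delta^{-3/4}\rceil$ satisfies $e_k-e_{k+1}=O(\delta^{7/4})$. Fix it, and write $F=F_k$, $U=U_{k+1}$, $\hat X=\E[X|F]$ and $\hat X'=\E[X|F,U]$. Then
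\begin{equation}
\label{incr}
\E|\hat X'-\hat X|^2=O(\delta^{7/4}n).
\end{equation}

\noindent{\it A coupling of message and noise.}
Let $U'=U-\theta\hat X=\theta(X-\hat X)+N_{k+1}$. The vector $-\sqrt v\,N_{k+1}$ has law $\calN_v$ given $F$. Transport it to $\tilde P_{Z|T}$ using (\ref{w1}), and take the conditional law of the result given $(F,U)$. This gives a kernel from $(F,U)$ to a new noise vector $Z$, such that $Z$ has law $\tilde P_{Z|T}$ given $F$ and
\begin{equation}
\label{w2}
\E|Z+\sqrt v\,U'|^2=O(\delta^{1/2}n).
\end{equation}
Define $Q$ by drawing $(m,F,U)$ as before and then drawing $Z$ from this kernel. Under $Q$ we still have $Z\sim\calN_v$ and $T=T(Z)$. Moreover, $I(m;Z|F)\le I(m;U|F)\le n\theta^2P/2$. Since $m$ and $Z$ are independent given $(F,U)$, (\ref{incr}) and (\ref{w2}) give
\[
\E_Q\ip{X-\hat X}{Z}=-\sqrt v\,\theta ne_k+\E_Q\ip{\hat X'-\hat X}{Z+\sqrt v\,U'}=-\theta Pn+O(\delta^{9/8}n).
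\]
Consequently,
\begin{equation}
\label{hq}
h_Q(Y|F)\le\tfrac n2\log\big[2\pi e\big(P+v-2\theta P+O(\delta^{9/8})\big)\big].
\end{equation}

\noindent{\it The code is reliable under $Q$.}
Let $Q_0$ be defined like $Q$, except that $U$ is drawn from its conditional density $p(\cdot|F)$ independently of $m$. Under $Q_0$, the pair $(m,Z)$ has law $\tilde P$. Further, $dQ/dQ_0=\varphi(U-\theta X)/p(U|F)$. With $Q$--probability tending to one, we have $\varphi(U)/p(U|F)\le n$, by Markov's inequality, and
\[
\log\frac{\varphi(U-\theta X)}{\varphi(U)}\le\frac{n\theta^2P}2+o(n),\qquad
\log\frac{d\calN_v}{d\calN_1}(Z)\le n\chi(v)+o(n).
\]
Hence $Q(\text{error})\le o(1)+e^{n[\theta^2P/2+\chi(v)-E]+o(n)}\to0$.

We may therefore apply (\ref{fano}) under $Q$. With (\ref{hq}), it gives
\[
c(P)-\delta\le\frac12\log\frac{P+v-2\theta P}{v}+O(\delta^{9/8})=c(P)-(1+\epsilon)\delta+O(\delta^{9/8}).
\]
This is false for small $\delta$. Letting $\epsilon\downarrow0$ completes the proof. $\Box$

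\section{The Modulo--Additive Channel}
\label{ma}

Now let $Y=X+Z$ componentwise modulo $K$, where $K\ge2$ is any integer. The noise is i.i.d.\ with law $P_Z$ and support size $K_0$. There is no input constraint.

\begin{theorem}
\label{modthm}
Let $\Rh>0$, $0<R<\log K$ and $H^*=\log K-R+\Rh$. If $H^*\ne\log K_0$, then
\[
E(R)=\min\{D(Q\|P_Z):H(Q)\ge H^*\},
\]
where the minimum over an empty set is infinite.
\end{theorem}

This is the WSP bound of \cite{Merhav}, and it equals the ordinary sphere--packing exponent at rate $R-\Rh$. The excluded rate is the point at which that bound jumps to infinity.

\subsection{Coding by the Helper}

The following construction is a form of multilevel coding \cite{IH}.

\begin{lemma}
\label{list}
Let $\calA$ be a type class of length $\ell\le n$. There is a list of $O(n)$ codes with decoders, each having at least $K^\ell/(c_K|\calA|)$ words, such that every $z\in\calA$ is corrected by some code on the list, whichever of its words is sent. The constant $c_K$ depends only on $K$.
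\end{lemma}

\noindent{\it Proof.}
Factor $K=p_1\cdots p_s$ into primes. Expand each vector in this mixed radix, with digit vectors $z^{(i)}\in\mathbb{F}_{p_i}^\ell$, least significant first. Among the elements of $\calA$ with given lower digits, let $N_i$ be the number of possible values of $z^{(i)}$. By permutation symmetry, $N_i$ does not depend on the lower digits, and $\prod_iN_i=|\calA|$.

Draw uniform matrices $H_i$ over $\mathbb{F}_{p_i}$ with $b_i$ rows, where $2sN_i\le p_i^{b_i}<2sp_iN_i$. The code $\{x:H_ix^{(i)}=0\text{ for all }i\}$ has at least $K^\ell/((2s)^sK|\calA|)$ words.

Suppose the decoder knows the digits of $x$ and $z$ below level $i$. Subtracting them from $y$, it obtains $x^{(i)}+z^{(i)}$ modulo $p_i$, and thus $H_iz^{(i)}$. It finds $z^{(i)}$ and $x^{(i)}$ unless another of the $N_i$ candidates has the same syndrome. The event that this occurs at some level does not depend on $x$, and has probability at most $1/2$. More than $n\log_2K$ independent draws therefore cover all of $\calA$ with positive probability. $\Box$\\

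\noindent{\it Proof of achievability in Theorem \ref{modthm}.}
Reserve $\ell_0=O(\log n)$ symbols for a header. Let $z$ be the noise on the other $n'=n-\ell_0$ symbols, and let $S$ be the size of its type class. Put $J'=\lfloor e^{n\Rh}/K^{2\ell_0}\rfloor$.

Let $k\le n'$ be the length of the longest prefix of $z$ whose type class has at most $J'$ elements. Let $\calA$ be the type class of the remaining suffix. Appending a symbol multiplies the size of a type class by at most $n$. Thus, if $k<n'$, the class of the prefix has more than $J'/n$ elements, and so $|\calA|\le nS/J'$.

The header lists $k$, the two types, and a code from Lemma \ref{list} that corrects the suffix. It takes polynomially many values, so it fits into $\ell_0$ symbols. The helper sends the header, the noise on the header symbols, and the index of the prefix within its class. This requires at most $e^{n\Rh}$ descriptions.

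The encoder cancels the noise on the header and on the prefix. It sends the header, then $k$ uncoded symbols, and then a codeword. At least
\[
\min\{K^{n'},\;K^{n'}J'/(c_KnS)\}
\]
messages are conveyed without error. For large $n$, an error can therefore occur only if $\log S\ge nH^*-O(\log n)$. The method of types gives the asserted exponent, since the minimum in the theorem is continuous in $H^*$ away from $\log K_0$. $\Box$

\subsection{The Converse Bound}

The converse is in \cite{Merhav}, and we include a direct proof. At least half of the messages have decoding regions of size at most $2K^n/M$. Each such message is decoded correctly for at most $2JK^n/M$ noise vectors. Hence $P_{\mathrm e}\ge\frac14\Pr\{Z\in\calA\}$ for every type class $\calA$ with $|\calA|\ge4JK^n/M$. The method of types completes the proof of Theorem \ref{modthm}. $\Box$

\section{The Gaussian Multiple Access Channel}
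\label{mac}

Let $Y=X_1+X_2+Z$ with $Z\sim\calN_1$. The messages are independent and uniform. Encoder $i$ receives a description $T_i(Z)$ with $J_i$ values and sends $x_i(m_i,T_i)$, of energy at most $nP_i$. The designer chooses $J_1$ and $J_2$ subject to $J_1J_2\le e^{n\Rh}$. With $P=P_1+P_2$, the capacity region is \cite{LM20}
\[
R_1\le c(P_1)+\Rh,\qquad R_2\le c(P_2)+\Rh,\qquad R_1+R_2\le c(P)+\Rh.
\]

Fix a boundary point with $R_1,R_2>0$, and real $L_1,L_2$. Let $p_n$ be the supremum of the probability of correct decoding when $M_i=\lceil e^{nR_i+\sqrt nL_i}\rceil$. For independent standard Gaussians $G_0,\dots,G_3$, define
\[
S_1=\frac{P_1G_0/\sqrt2+\sqrt{P_1}\,G_1}{1+P_1},\qquad
S(\kappa)=\frac{PG_0/\sqrt2+\sqrt{P_1}\,G_1+\sqrt{P_2}\,G_2+\sqrt\kappa\,G_3}{1+P}.
\]
Their variances are $V(P_1)$ and $V(P)+\kappa/(1+P)^2$. The function
\[
\psi(\lambda)=\frac{c(P)-c(\lambda)}{P-\lambda}=\int_0^1c'(\lambda+u(P-\lambda))\,du
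\]
is convex and strictly decreasing on $[0,P]$. Let $\Lambda(u)=\min\{\lambda\ge0:\psi(\lambda)\le u\}$. On the sum--rate face, put
\[
\kappa_*=\max\{P_2\Lambda(R_2/P_2),\;P_1\Lambda(R_1/P_1)\}.
\]
There $R_2/P_2\ge\psi(P_1)$ and $R_1/P_1\ge\psi(P_2)$. Thus $\kappa_*\le P_1P_2$, with equality exactly at the two corners.

\begin{theorem}
\label{macthm}
Let $P_1,P_2,\Rh>0$. Up to exchanging the users, one of the following cases applies.
\begin{enumerate}
\item[(a)] If $R_1=c(P_1)+\Rh$ and $R_2<c(P)-c(P_1)$, then $p_n\to\Pr\{S_1\ge L_1\}$.
\item[(b)] If $R_1=c(P_1)+\Rh$ and $R_2=c(P)-c(P_1)$, then
\[
p_n\to\Pr\{S_1\ge L_1,\;S(P_1P_2)\ge L_1+L_2\}.
\]
\item[(c)] If $R_1+R_2=c(P)+\Rh$ and $R_i<c(P_i)+\Rh$ for $i=1,2$, then
\[
p_n\to\E\max_{\kappa\in\{\kappa_*,\,P_1P_2\}}\Phi\left(\frac{PG_0/\sqrt2-(1+P)(L_1+L_2)}{\sqrt{P+\kappa}}\right).
\]
\end{enumerate}
\end{theorem}

\noindent{\bf Discussion.}\\

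\noindent{\it Adaptation to the noise.}
The variable $G_0$ measures the deficit in noise energy, and $\kappa n$ is the variance of $\ip{X_1}{X_2}$. In case (c), the encoders minimize this variance when the noise is weak and maximize it when the noise is strong. If the help serves only as a bit pipe, the same codes have a fixed $\kappa$ and achieve $\Pr\{S(\kappa)\ge L_1+L_2\}$. The limit in (c) is strictly larger for every such $\kappa$. Its two tails decay at different rates, so it is not Gaussian.\\

\noindent{\it Allocation of the help.}
The optimal split of $\Rh$ brings the remaining rates as close as possible to the time--division point $(P_1,P_2)\,c(P)/P$. That point is reached on a whole segment of the face, and on that segment $\kappa_*=0$.

\subsection{Achievability}

Split $\Rh=R_{\mathrm h1}+R_{\mathrm h2}$, and give each user one private symbol for Lemma \ref{pipe}. At a cost of $O(1)$ nats, the helper can also announce one bit to both encoders, and one of them can forward it to the decoder. It remains to send $M_i'=\exp\{nr_i+\sqrt nL_i+O(1)\}$ messages over $n-2$ symbols, where $r_i=R_i-R_{\mathrm hi}$.

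For $\lambda\in(0,P_1]$, let $\beta=P_2/(P-\lambda)$. Use the powers $(\lambda,P-\lambda)$ on a fraction $\beta$ of the symbols, and $(P,0)$ on the rest. The average powers are then $P_1$ and $P_2$. Draw each nonzero codeword segment as an i.i.d.\ Gaussian vector, conditioned on its energy falling short of the nominal value by between $n^{1/4}$ and $2n^{1/4}$. For large $n$, the power constraints hold, and each codeword has density at most $n$ times the unconditioned one.

For nonempty $\mathcal S\subseteq\{1,2\}$, let $q_{\mathcal S}$ be the Gaussian density of $Z+\sum_{i\in\mathcal S}X_i$ under the unconditioned inputs, and put
\[
\imath_{\mathcal S}=\log\frac{\varphi(y-x_1-x_2)}{q_{\mathcal S}(y-\sum_{i\notin\mathcal S}x_i)}.
\]
The decoder seeks the unique pair with $\imath_{\mathcal S}>\sum_{i\in\mathcal S}\log M_i'+n^{1/4}$ for all three sets. A pair that is wrong exactly on $\mathcal S$ has $\imath_{\mathcal S}>u$ with probability at most $n^2e^{-u}$. Hence the probability that some wrong pair passes tends to zero.

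For the transmitted pair,
\[
\imath_{\{1,2\}}=nc(P)+\frac{\ip{X_1}{X_2}+\ip{X_1+X_2}{Z}+P(n-|Z|^2)/2}{1+P}+o(\sqrt n).
\]
Each segment is an i.i.d.\ Gaussian vector rescaled by a factor that tends to one in probability. By the multivariate central limit theorem, $(\imath_{\{1,2\}}-nc(P))/\sqrt n$ converges in law to $S(\lambda P_2)$, jointly with $(n-|Z|^2)/\sqrt{2n}\to G_0$. When $\lambda=P_1$, we also have, jointly, $(\imath_{\{1\}}-nc(P_1))/\sqrt n\to S_1$. For every $\lambda$, in probability,
\[
\imath_{\{1\}}/n\to c(P)-P_2\psi(\lambda),\qquad\imath_{\{2\}}/n\to\beta c(P-\lambda)>P_2\psi(0).
\]

For (a) and (b), give all the help to user 1 and take $\lambda=P_1$. The tests that do not appear in the theorem then have first--order slack. The same construction without user 2 gives achievability in Theorem \ref{single}(b).

For (c), assume that $R_2/P_2\le R_1/P_1$. Then $R_1/P_1>\psi(0)$ and $\kappa_*=P_2\Lambda(R_2/P_2)$. Choose $r_2=\min\{R_2,P_2\psi(0)\}$ and $r_1=c(P)-r_2$. This corresponds to nonnegative help rates. For $\Lambda(R_2/P_2)<\lambda\le P_1$ we have $P_2\psi(\lambda)<r_2$, so both single--user tests have first--order slack. Prepare two codes, one with such a $\lambda$ and one with $\lambda=P_1$. The helper's extra bit selects the first code when
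\[
P(n-|Z|^2)>2\sqrt n\,(1+P)(L_1+L_2),
\]
and the second otherwise. Letting $\lambda\downarrow\Lambda(R_2/P_2)$ gives (c). $\Box$

\subsection{The Converse Bound}

We work in a more generous model. Both encoders receive $T(Z)$, with $J$ values, and the decoder receives a further description $T_0(Z)$, with $J_0$ values, where $JJ_0\le e^{n\Rh}$. We assume $R_1+R_2=c(P)+\Rh$, and we allow the single--user case $P_2=R_2=L_2=0$.

This covers everything that remains. For (b) and (c), take $T=(T_1,T_2)$ and $J_0=1$. Theorem \ref{single}(b) is the single--user case. For (a), fix the best value of $m_2$. A decoder that knows $T_2$ can simulate user 2, so the single--user case applies with $T=T_1$ and $T_0=T_2$.

Put $\sigma^2=1+P$, $P_3=1$, $\Delta_n=\sqrt n\log n$ and $\alpha=\Delta_n/n$. Partition the noise space into classes
\[
\calA_\tau=\{z:T(z)=t,\ \lfloor|z|^2\rfloor=j\},\qquad\tau=(t,j).
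\]
Let $s_\tau$ be the probability of correct decoding given $Z\in\calA_\tau$. Fix $A>0$ and $\eta\in(0,1)$, and call $\tau$ {\it regular} if
\[
|j-n|\le A\sqrt n,\qquad\Pr\{Z\in\calA_\tau\}\ge\frac1{n^2J},\qquad s_\tau\ge\eta.
\]
The other classes contribute at most $\eta+\Pr\{|G_0|>A/\sqrt2\}+o(1)$ to the probability of correct decoding. All estimates below are uniform over regular classes, with $A$ and $\eta$ fixed.\\

\noindent{\it Step 1: Wringing.}
Fix a regular $\tau$. Let $\mu=\mu_1\times\mu_2\times\mu_3$ be the law of $(\omega_1,\omega_2,\omega_3)=(m_1,m_2,Z)$ given $Z\in\calA_\tau$. Write $X_3=Z$. Each $X_i$ is a function of $\omega_i$, with $|X_i|^2\le nP_i+O(\sqrt n)$. Let $f$ indicate correct decoding, and put $p=1+\alpha$.

Maximize $\E_\mu[fa_1a_2a_3]$ over functions $a_i(\omega_i)\ge0$ of unit norm in $L^p(\mu_i)$. A maximizer exists, since the best $a_3$ is given by equality in H\"older's inequality and $(a_1,a_2)$ ranges over a compact set. The maximum $b$ is at least $s_\tau$. Equality in H\"older's inequality gives
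\[
\E_\mu[fa_2a_3|\omega_1]=b\,a_1^\alpha,
\]
and likewise for the other indices. Hence $a_i\le\eta^{-1/\alpha}=e^{o(\sqrt n)}$.

The probability measure $\pi=fa_1a_2a_3\mu/b$ has marginals $\pi_i=a_i^p\mu_i$. Let $\nu=\pi_1\times\pi_2\times\pi_3$. Both $d\pi/d\mu$ and $d\nu/d\mu$ are at most $e^{o(\sqrt n)}$. With respect to counting and Lebesgue measure, therefore,
\begin{equation}
\label{dens}
\text{the densities of $\pi$ and $\nu$ are at most }\ \frac{e^{o(\sqrt n)}J\varphi(z)}{M_1M_2}.
\end{equation}
By maximality, for all $g_i(\omega_i)\ge0$,
\begin{equation}
\label{hyper}
\E_\pi[g_1g_2g_3]\le\prod_i\|g_i\|_{L^p(\pi_i)}.
\end{equation}

We record three consequences. First, for complex $g_i$ with $|g_i|\le1$,
\begin{equation}
\label{prod}
\Big|\E_\pi[g_1g_2g_3]-\prod_i\E g_i\Big|=O(\alpha).
\end{equation}
Indeed, if $0\le g_i\le1$, then $\|g_i\|_p\le\E g_i+\alpha$, which gives the upper estimate. The lower estimate follows by replacing some of the $g_i$ with $1-g_i$, since the eight resulting products sum to one. Linearity extends the bound to complex functions.

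Second, for $i\ne j$ and bounded centered functions $h_i(\omega_i)$ and $h_j(\omega_j)$,
\begin{equation}
\label{corr}
|\E_\pi h_ih_j|\le\alpha\|h_i\|_2\|h_j\|_2.
\end{equation}
To see this, expand (\ref{hyper}) to second order at $g_i=1+\epsilon h_i$ and $g_j=1\pm\epsilon h_j$, and rescale. Summing over coordinates extends (\ref{corr}) to inner products of vector--valued functions.

Third,
\begin{equation}
\label{succ}
s_\tau\le\nu(f=1)+o(1).
\end{equation}
Indeed, $\pi_i\{a_i<e^{-1/\sqrt\alpha}\}\le e^{-1/\sqrt\alpha}$. Outside these three events, $d\pi/d\nu=f(a_1a_2a_3)^{-\alpha}/b\le fe^{3\sqrt\alpha}/b$. Integrating gives $b\le\nu(f=1)+o(1)$.\\

\noindent{\it Step 2: The output is nearly Gaussian under $\pi$.}
On $\calA_\tau$ we have $\varphi(z)\le(2\pi e)^{-n/2}e^{O(\sqrt n)}$. Under $\pi$, the decoder's observation $\mathcal O=(Y,T_0)$ determines both messages. By (\ref{dens}), its density is at most
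\begin{equation}
\label{odens}
e^{O(\sqrt n)}(2\pi e\sigma^2)^{-n/2}/J_0.
\end{equation}
Similarly, $(m_2,X_1+Z,T_0)$ determines $m_1$. Summing the density bounds over the values of $T_0$ and, in the second case, of $m_2$, we get
\begin{align}
h_\pi(Y)&\ge\tfrac n2\log(2\pi e\sigma^2)-O(\sqrt n),\label{hy}\\
h_\pi(X_1+Z)&\ge n(R_1-\Rh)+\tfrac n2\log(2\pi e)-O(\sqrt n).\label{h1}
\end{align}

Let $\Sigma$ and $\Sigma_i$ be the covariance matrices of $Y$ and $X_i$ under $\pi$. By (\ref{corr}),
\begin{equation}
\label{sand}
(1-2\alpha)\sum_i\Sigma_i\preceq\Sigma\preceq(1+2\alpha)\sum_i\Sigma_i.
\end{equation}
By (\ref{hy}), $\tr\Sigma\ge n\sigma^2-O(\sqrt n)$. The energy bounds then force $|\E X_i|^2=O(\Delta_n)$. With (\ref{corr}), this gives
\begin{equation}
\label{cross}
\E_\pi\ip{X_i}{X_j}=O(\Delta_n)\quad(i\ne j),\qquad\E_\pi|Y|^2\le n\sigma^2+O(\Delta_n).
\end{equation}
Combining (\ref{odens}) and (\ref{cross}), and writing $\mathcal U$ for the uniform law on $J_0$ points,
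\begin{equation}
\label{kl}
D(\pi_{\mathcal O}\|\calN_{\sigma^2}\times\mathcal U)=O(\Delta_n).
\end{equation}
By (T), we may write $Y=G+\zeta$ under $\pi$, with $G\sim\calN_{\sigma^2}$ and $\E|\zeta|^2=O(\Delta_n)$.\\

\noindent{\it Step 3: Removing a few directions.}
By (G), the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $\Sigma$ satisfy $\sum_k(\sqrt{\lambda_k}-\sigma)^2=O(\Delta_n)$. Let $d=\lceil n^{1/3}\rceil$ and $\rho=\Delta_n/d$. Then $\lambda_k=O(\rho)$ for $k>d$, and
\[
\sum_{k>d}(\lambda_k-\sigma^2)^2=O(\rho\Delta_n)=o(n).
\]
Let $\Pi$ be the orthogonal projection whose kernel is spanned by the top $d$ eigenvectors and the three means $\E X_i$. Put $\tX_i=\Pi X_i$ and $\Gamma_i=\Pi\Sigma_i\Pi$. The vectors $\tX_i$ are centered. Since $\alpha\rho\to0$, (\ref{sand}) gives
\begin{equation}
\label{gam}
\|\Gamma_i\|=O(\rho),\qquad\Gamma_1+\Gamma_2+\Gamma_3=\sigma^2I+B,\qquad\|B\|_F=o(\sqrt n).
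\end{equation}
Comparing traces with the energy bounds gives $\tr\Gamma_i=nP_i+o(n)$. Also, $\Gamma_i\preceq\sigma^2I+B$, so Weyl's monotonicity theorem gives
\begin{equation}
\label{tail}
\sum_k\big[(\lambda_k(\Gamma_i)-\sigma^2)^+\big]^2=o(n),\qquad\text{and hence}\qquad\|\Gamma_i\|_F=O(\sqrt n).
\end{equation}

\noindent{\it Step 4: The inner products are Gaussian under $\nu$.}
Put $\xi_{ij}=\ip{\tX_i}{\tX_j}/\sqrt n$ and $\kappa_{ij}=\tr(\Gamma_i\Gamma_j)/n$. We show that, for fixed real $u_{ij}$,
\begin{equation}
\label{clt}
\E_\nu\exp\Big\{\mathrm i\sum_{i<j}u_{ij}\xi_{ij}\Big\}-\exp\Big\{-\frac12\sum_{i<j}u_{ij}^2\kappa_{ij}\Big\}\to0.
\end{equation}

We begin with quadratic forms. Let $H$ be symmetric with $\|H\|=O(1)$. Since $Y=G+\zeta$, the variable $(\Pi Y)^TH\Pi Y/n$ is within $o(1)$ of a constant in $L^1(\pi)$. For $i\ne j$, apply (\ref{corr}) to the matrices $\tX_i\tX_i^T$ and $H\tX_j\tX_j^TH$. This gives
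\[
\E_\pi(\tX_i^TH\tX_j)^2\le\tr(\Gamma_iH\Gamma_jH)+O(\alpha n^2)=o(n^2).
\]
Thus the bounded variable $\sum_i\tX_i^TH\tX_i/n$ has vanishing variance. By (\ref{corr}), so does each of its three terms.

By (\ref{tail}), $\Gamma_l=H+H'$, where $\|H\|\le\sigma^2$, $H'\succeq0$ and $\|H'\|_F=o(\sqrt n)$. Then $\E\tX_i^TH'\tX_i=\tr(H'\Gamma_i)=o(n)$. In addition, $\E_\nu(\tX_i^T\Gamma_l\tX_j)^2=O(\rho^2n)$ for $i\ne j$. Hence, in $\nu$--probability,
\begin{equation}
\label{quad}
\tX_i^T\Gamma_l\tX_i/n-\kappa_{il}\to0,\qquad\tX_i^T\Gamma_l\tX_j/n\to0\quad(i\ne j).
\end{equation}

We turn to linear forms. For a vector $w$ in the range of $\Pi$, with $|w|=O(\sqrt n)$, define
\[
\varepsilon_n(w)=\E|\ip{w}{\zeta}|/\sqrt n+|w^TBw|/n.
\]
We claim that if $\varepsilon_n(w)\to0$ along a deterministic sequence, then, for each $i$,
\begin{equation}
\label{lin}
\E e^{\mathrm i\ip{w}{\tX_i}/\sqrt n}-e^{-w^T\Gamma_iw/(2n)}\to0.
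\end{equation}
The three variables $\ip{w}{\tX_i}/\sqrt n$ are centered, with variances $v_i=w^T\Gamma_iw/n$, and $\sum_iv_i=\sigma^2|w|^2/n+o(1)$. From any subsequence, extract one along which their laws and the $v_i$ converge. The limit laws are centered, and their variances are at most $\lim v_i$. By (\ref{prod}) and $Y=G+\zeta$, the convolution of the limit laws is Gaussian, with variance $\sum_i\lim v_i$. By (C), each limit law is Gaussian, and its variance must equal $\lim v_i$. This proves (\ref{lin}).

Now let $w=u_{12}\tX_2+u_{13}\tX_3$ be random, with its law under $\nu$. Its covariance has operator norm $O(\rho)$ and Frobenius norm $O(\sqrt n)$. Therefore
\[
\E\,\varepsilon_n(w)=O\big(\sqrt{\rho\Delta_n/n}+\|B\|_F/\sqrt n\big)\to0.
\]
Thus (\ref{lin}) holds in probability for this $w$. Together with (\ref{quad}), it shows that integrating out $\tX_1$ in (\ref{clt}) yields the deterministic factor $\exp\{-(u_{12}^2\kappa_{12}+u_{13}^2\kappa_{13})/2\}$, up to an error that vanishes in $L^1$. Integrating out $\tX_2$ in the same way, with $w=u_{23}\tX_3$, proves (\ref{clt}).\\

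\noindent{\it Step 5: In most classes the noise is white.}
We may assume that the regular classes have total probability at least $\eta$, since otherwise they contribute at most $\eta$. Mix the measures $\pi$ of these classes, with weights proportional to $\Pr\{Z\in\calA_\tau\}$, and put $m=(m_1,m_2)$.

The mixture has density at most $e^{o(\sqrt n)}$ relative to the true product law of $(m,Z)$. Hence $\E D(P_{Z|m}\|\calN_1)=o(\sqrt n)$ under the mixture. By (\ref{kl}), $I(\tau;\mathcal O)=O(\Delta_n)$. By (\ref{cross}), $\E\ip{X_1+X_2}{Z}=O(\Delta_n)$. Lemma \ref{white} now shows that the average of $\Was^2(\pi_3,\calN_1)$ over the classes is $O(\sqrt{n\Delta_n})$.

Discard the classes with $\Was^2(\pi_3,\calN_1)>n^{7/8}$. Their total probability is $o(1)$. In each remaining class, (G), applied in the range of $\Pi$, gives $\sum_k(\sqrt{\lambda_k(\Gamma_3)}-1)^2=o(n)$. With (\ref{tail}) and (\ref{gam}), this implies
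\begin{equation}
\label{iso}
\|\Gamma_3-I\|_F=o(\sqrt n),\qquad\|\Gamma_1+\Gamma_2-PI\|_F=o(\sqrt n).
\end{equation}
In particular, $\kappa_{13}\to P_1$ and $\kappa_{23}\to P_2$.\\

\noindent{\it Step 6: The range of $\kappa_{12}$.}
For one user, $\kappa_{12}=0$. For two users, take any sequence of remaining classes. By (\ref{iso}) and Weyl's theorem, $\sum_k[(\lambda_k(\Gamma_1)-P)^+]^2=o(n)$. Along a subsequence, the empirical law of the eigenvalues of $\Gamma_1$ therefore converges, with its first two moments, to the law of a variable $\lambda\in[0,P]$. We have $\E\lambda=P_1$, and, by (\ref{iso}),
\[
\kappa_{12}\to\kappa:=\E[\lambda(P-\lambda)]\le P_1P_2.
\]

Bound the entropy in (\ref{h1}) by Gaussian entropies, separately on the kernel and the range of $\Pi$. The kernel contributes $O(d\log n)$. On the range, the covariance is at most $(1+\alpha)(\Gamma_1+\Gamma_3)$. By (\ref{iso}) and the concavity of $\log\det$, we obtain
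\[
\E c(\lambda)\ge R_1-\Rh=c(P)-R_2.
\]
Jensen's inequality, with the weight $(P-\lambda)/P_2$, gives
\[
\psi(\kappa/P_2)\le\frac{\E[(P-\lambda)\psi(\lambda)]}{P_2}=\frac{c(P)-\E c(\lambda)}{P_2}\le\frac{R_2}{P_2}.
\]
Hence $\kappa\ge P_2\Lambda(R_2/P_2)$. Exchanging the users, we conclude that $\kappa\in[\kappa_*,P_1P_2]$.\\

\noindent{\it Step 7: The threshold bound.}
Let $q$ be the centered Gaussian density with covariance $\sigma^2\Pi+n(I-\Pi)$. Each value of $(Y,T_0)$ is decoded to a single pair. By (\ref{dens}),
\[
\nu\Big\{f=1,\ \log\frac{\varphi(Z)}{q(Y)}\le u\Big\}\le\frac{e^{u+o(\sqrt n)}JJ_0}{M_1M_2}.
\]
This tends to zero for $u=nc(P)+\sqrt n(L_1+L_2-\epsilon)$ and any $\epsilon>0$.

Put $g=(n-j)/\sqrt{2n}$, where $\tau=(t,j)$. Since $|Y|^2=O(n)$ and $|\Pi Y|^2\le nP+|Z|^2+2\sqrt n\sum_{i<l}\xi_{il}$,
\[
\log\frac{\varphi(Z)}{q(Y)}\le nc(P)+\sqrt n\,\frac{Pg/\sqrt2+\xi_{12}+\xi_{13}+\xi_{23}}{1+P}+o(\sqrt n).
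\]
Up to an event of vanishing $\nu$--probability, correct decoding thus requires the last fraction to exceed $L_1+L_2-2\epsilon$.

At the corner (b), repeat this argument for $X_1+Z$, with $P_1$ in place of $P$, summing also over $m_2$. Correct decoding then requires, in addition, that $(P_1g/\sqrt2+\xi_{13})/(1+P_1)\ge L_1-2\epsilon$.

Now combine (\ref{succ}), (\ref{clt}) and Steps 5 and 6, and let $\epsilon\downarrow0$. We get $s_\tau\le\Psi(g)+o(1)$, where
\[
\Psi(g)=\begin{cases}
\Pr\{S_1\ge L_1\mid G_0=g\}&\text{for one user,}\\[2pt]
\Pr\{S_1\ge L_1,\ S(P_1P_2)\ge L_1+L_2\mid G_0=g\}&\text{in case (b),}\\[2pt]
\max_{\kappa_*\le\kappa\le P_1P_2}\Pr\{S(\kappa)\ge L_1+L_2\mid G_0=g\}&\text{in case (c).}
\end{cases}
\]
The bound is uniform over the remaining classes, because a violating sequence would have a subsequence along which $g$ and $\kappa_{12}$ converge. In case (c), the probability is monotone in $\kappa$, so the maximum is attained at an endpoint.

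Finally, $\Psi$ is bounded and continuous, and $(n-\lfloor|Z|^2\rfloor)/\sqrt{2n}$ converges in law to $G_0$. Averaging over the classes, and then letting $\eta\downarrow0$ and $A\to\infty$, gives $\limsup p_n\le\E\Psi(G_0)$. This completes the proofs of Theorem \ref{macthm} and Theorem \ref{single}(b). $\Box$

\end{document}
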